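\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Berry's conjecture without RH]{The number variance of zeta zeros and Berry's conjecture\\ without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis (RH), Lugar, Milinovich and Quesada-Herrera evaluated the mean square of $S(t+\Delta)-S(t)$ on $[0,T]$ for $\Delta=o(\log^2T)$. Assuming also a conjecture of Chan, they deduced Berry's formula for $\Delta=o(\log^{1/3}T)$. We give an unconditional formula for each $\Delta\le T^{3/2}$, and we obtain theirs for every $\Delta=o(T)$ under either RH or a one-sided form of Montgomery's conjecture. As a result, RH can be deleted from their theorem on Berry's conjecture, and for bounded $\Delta$ Montgomery's conjecture alone suffices. We also prove, unconditionally, that Berry's formula for all $\Delta\ll T$ is equivalent to a uniform pair correlation conjecture, and that it cannot hold for all $\Delta\le T^{1+\varepsilon}$.
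\end{abstract}
\maketitle

\section{Introduction}
Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta(s)$, with multiplicity and whether or not they lie on the critical line. Let $N(t)$ count those with $0<\gamma\le t$. If $t>0$ is not an ordinate, then
\begin{equation}\label{N}
N(t)=\frac{\vartheta(t)}{\pi}+1+S(t),\qquad S(t)=\frac1\pi\arg\zeta(\tfrac12+it)\ll\log(t+2).
\end{equation}
Here $\vartheta$ is the Riemann--Siegel function, with $\vartheta'(t)=\frac12\log(|t|+2)+O(1)$ and $\vartheta''(t)\ll(1+|t|)^{-1}$. Thus $S(t+\Delta)-S(t)$ is the excess of the number of zeros in $(t,t+\Delta]$ over its expected value. We study the normalized \emph{number variance} and its analogue for the modulus,
\[
V(\Delta)=\frac{\pi^2}{T}\int_0^T[S(t+\Delta)-S(t)]^2\dd t,\qquad
V^*(\Delta)=\frac1T\int_0^T\log^2\left|\frac{\zeta(\frac12+it+i\Delta)}{\zeta(\frac12+it)}\right|\dd t .
\]
Throughout, $T$ is large, $L=\log T$, the shift $\Delta$ may depend on $T$, and $\delta=\Delta L/2\pi$ is its length in mean spacings.

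Berry \cite{Be} conjectured the value of $V(\Delta)$ up to $o(1)$. Our aim is to determine what must be assumed about the zeros for his formula to hold at every individual shift, and how far its range can extend.

\subsection{Number variance of zeta zeros}
Put $w(u)=4/(4+u^2)$ and
\[
F_\Delta(\alpha)=\frac{2\pi}{TL}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma'-\Delta)}w(\gamma-\gamma'-\Delta),\qquad
\PP(x,\Delta)=\sum_{2\le n\le x}\frac{\Lambda^2(n)}{n\log^2n}\big(1-\cos(\Delta\log n)\big).
\]
The function $F=F_0$ is due to Montgomery \cite{Mo}, and $F_\Delta$ to Chan \cite{Ch1}.

Using Selberg's method \cite{Se}, Fujii \cite{Fu1} found the leading term of $V(\Delta)$ unconditionally when $\Delta\ll1$ and $\delta\to\infty$. Under RH, following Goldston \cite{Go}, he later expressed $V(\Delta)$ in terms of $F$ with error $o(1)$ when $\Delta=o(1)$ \cite{Fu2}. Chan \cite{Ch2} gave a conditional formula for bounded $\Delta$. The main theorem of Lugar, Milinovich and Quesada-Herrera \cite[Theorem 1.3.3]{LMQ} states that, under RH and for $\Delta=o(L^2)$,
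\begin{equation}\label{LMQ}
V(\Delta)=\PP(T,\Delta)+\int_1^\infty\frac{F(\alpha)-\re F_\Delta(\alpha)}{\alpha^2}\dd\alpha+o(1),
\end{equation}
and that the same formula holds for $V^*(\Delta)$.

For long shifts the zeros above $T$ matter, so we define
\[
F_{a,b}(\alpha)=\frac{2\pi}{TL}\sum_{\substack{a<\gamma\le a+T\\ b<\gamma'\le b+T}}T^{i\alpha(\gamma-\gamma'-a+b)}w(\gamma-\gamma'-a+b),\qquad
G_\Delta=\frac{F_{0,0}+F_{\Delta,\Delta}}2-\re F_{\Delta,0}.
\]

\begin{theorem}\label{main}
Unconditionally, and uniformly for $0<\Delta\le T^{3/2}$ and $L^{-1/2}\le\theta\le1$,
\[
V(\Delta)=\PP(T^\theta,\Delta)+\int_\theta^\infty\frac{G_\Delta(\alpha)}{\alpha^2}\dd\alpha+O\Big(\theta+\frac1{\theta L}\Big).
\]
Under RH the error term is $O(1/(\theta L))$, and $V^*(\Delta)=V(\Delta)+O(L^2/T)$.
\end{theorem}

The choice $\theta=L^{-1/2}$ gives an unconditional error $O(L^{-1/2})$. To take $\theta=1$ and recover \eqref{LMQ}, we can assume either RH or a hypothesis on the ordinates alone. For $D=D(T)\ge1$, let $F^{(D)}$ be defined like $F$, but with the weight $w((\gamma-\gamma')/D)$. Such dilated weights were used in \cite{HG,LPZ}.

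\smallskip
\noindent\textbf{Hypothesis $M(D)$.} \emph{For each fixed $A>1$, we have $\int_1^A\max\{F^{(D)}(\alpha)-1,0\}\dd\alpha\to0$ as $T\to\infty$.}
\smallskip

Montgomery's strong pair correlation conjecture asserts that $F(\alpha)\to1$ uniformly on each interval $[1,A]$. Its upper bound already implies $M(1)$.

\begin{theorem}\label{range}
Let $0<\Delta=o(T)$.
\begin{enumerate}
\item[(a)] Under RH, \eqref{LMQ} holds for both $V$ and $V^*$, with error $O(L^{-1}+(\Delta/T)^{1/4})$.
\item[(b)] If $M(D)$ holds for some $D$, then \eqref{LMQ} holds for $V$ without RH.
\end{enumerate}
\end{theorem}

\subsection{A conjecture of Berry}
We write Berry's formula as
\begin{equation}\label{Berry}
V(\Delta)=\BB(\Delta)+o(1),\qquad \BB(\Delta)=\PP(T,\Delta)+\int_1^\infty\frac{1-\cos(2\pi\delta\alpha)}{\alpha^2}\dd\alpha .
\end{equation}
This contains both parts of \cite[Conjecture 1.4.1]{LMQ}. In the non-universal regime $\Delta\gg1$, the integral is $1+o(1)$. In the universal regime $\Delta=o(1)$, the prime number theorem gives $\PP(T,\Delta)=\int_0^1(1-\cos2\pi\delta\alpha)\alpha^{-1}\dd\alpha+o(1)$, and $\BB/\pi^2$ becomes the number variance of the Gaussian unitary ensemble.

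Under RH and forms of Montgomery's conjecture, Gallagher and Mueller \cite{GM} proved \eqref{Berry} for $\delta\asymp1$, and Fujii \cite{Fu2} proved it for $\Delta=o(1)$. In \cite{LMQ} it is proved for $\Delta=o(L^{1/3})$ under RH and Chan's conjecture. The latter asserts that $F_\Delta(\alpha)\sim T^{-i\alpha\Delta}w(\Delta)$ for $0\le\Delta=o(L^{1/3})$, uniformly on each interval $[1,A]$. None of the following results assumes RH.

\begin{theorem}\label{berry}
Assume $M(D)$. Then \eqref{Berry} holds for every $\Delta>0$ with $\Delta\ll D$ and $\Delta=o(T)$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Montgomery's strong conjecture alone implies \eqref{Berry} for all $\Delta\ll1$.
\item[(b)] If in addition $F(\alpha)=c(T)+O(\eta(T))$ on each compact subset of $(1,\infty)$, where $T^{-1}\le\eta(T)=o(1)$, then \eqref{Berry} holds for all $\Delta=o(\eta^{-1/2})$.
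\item[(c)] Chan's conjecture alone implies \eqref{Berry} for all $\Delta=o(L^{1/3})$.
\end{enumerate}
\end{corollary}

Next we give a condition that is both necessary and sufficient. For $r\in C_c(\R)$, let
\[
\nu_\Delta(r)=\frac{2\pi}{TL}\sum_{0<\gamma'\le T}\sum_\gamma r\Big((\gamma-\gamma'-\Delta)\frac L{2\pi}\Big).
\]

\begin{theorem}\label{equiv}
Let $1/L\le D(T)\le T$. The following are equivalent.
\begin{enumerate}
\item[(i)] Berry's formula \eqref{Berry} holds whenever $0\le\Delta\ll D$.
\item[(ii)] Whenever $0\le\Delta\ll D$, we have, for each fixed $r\in C_c(\R)$,
\begin{equation}\label{PC}
\nu_\Delta(r)=r(-\delta)+\int_\R r(y-\delta)\Big(1-\frac{\sin^2\pi y}{\pi^2y^2}\Big)\dd y+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

For $\Delta=0$, \eqref{PC} is the usual pair correlation conjecture. For $\delta\to\infty$, it says only that the differences $\gamma-\gamma'$ are equidistributed near $\Delta$ to leading order. No arithmetic lower-order terms need to be assumed. The range $\Delta\ll T$ is optimal in its exponent.

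\begin{theorem}\label{false}
There is no $\varepsilon>0$ for which \eqref{Berry} holds uniformly for $1\le\Delta\le T^{1+\varepsilon}$.
\end{theorem}

Two points are left open. First, we do not deduce \eqref{Berry} for all $\Delta=o(T)$ from Montgomery's conjecture alone. By Theorem \ref{equiv}, this would require deducing \eqref{PC} at long distances from it. Second, our results on $V^*$ still use RH.

Theorem \ref{main} rests on Plancherel's theorem and the work of Selberg. The main difficulty in Theorems \ref{range}(b) and \ref{berry} is that Montgomery's evaluation of $F$ on $[0,1]$ uses RH. The unconditional version in \cite{BGST} concerns the complex zeros rather than their ordinates, and a few zeros off the line could contribute substantially to it. Lamzouri \cite{La} removes a small set of zeros from that sum for test functions of restricted support, but we need the whole interval, including $\alpha=1$. We prove an upper bound there with an analytic cut-off function, a device from the interpolation theory of Hardy spaces (see \cite{Ki}). Level repulsion then forces equality. We also use the observation of Goldston, Lee, Schettler and Suriajaya \cite{GLSS} that pair correlation detects zeros off the line, since these share their ordinates.

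\section{A representation formula for $S(t)$}
We extend $S$ to an odd function and write $\widehat f(u)=\int f(t)e^{iut}\dd t$. The letter $B$ denotes an arbitrarily large fixed exponent. An interval is \emph{admissible} if it has length $O(T)$ and its endpoints are $O(T^{3/2})$.

\subsection{Some auxiliary estimates}
For any interval $I$, Montgomery and Vaughan \cite[Corollary 3]{MV} proved that
\begin{equation}\label{MV}
\int_I\Big|\sum a_nn^{-it}\Big|^2\dd t=\sum|a_n|^2\big(|I|+O(n)\big).
\end{equation}
We also use two unconditional results of Selberg \cite[Theorems 1 and 4]{Se}. If $X^{3/5}\le H\le X$, $\frac12\le\sigma\le1$ and $X^{1/400}\le y\le H^{1/2}$, then
\begin{gather}
\#\{\rho:\beta>\sigma,\ X<\gamma\le X+H\}\ll H\big(H/\sqrt X\big)^{-\frac12(\sigma-\frac12)}\log X,\label{S1}\\
\int_X^{X+H}\Big|\pi S(t)+\sum_{p<y}\frac{\sin(t\log p)}{\sqrt p}\Big|^4\dd t\ll H.\label{S2}
\end{gather}
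Put $P_0(t)=-\sum_{p<T^{1/10}}p^{-1/2}\sin(t\log p)$ and $n_J(t)=\sum_{\gamma\in J}(1+L|t-\gamma|)^{-2}$.

\begin{lemma}\label{selberg}
For admissible $J$,
\[
\textup{(a)}\ \int_J|\pi S-P_0|^4\ll T,\qquad
\textup{(b)}\ \sum_{\gamma\in J}T^{|\beta-\frac12|/10}\ll TL,\qquad
\textup{(c)}\ \int_\R n_J^{\,j}\ll T\quad(1\le j\le4).
\]
\end{lemma}
\begin{proof}
By symmetry, assume $J\subset[0,\infty)$. The range $[0,\sqrt T]$ is trivial in (a) and (b). Cover the rest by dyadic intervals up to $T$ and $O(1)$ intervals of length $T$ beyond $T$. Then \eqref{S2} gives (a). By \eqref{S1}, there are $O(T^{1-\frac18(\sigma-\frac12)}L)$ zeros with $\gamma\in J$ and $\beta>\sigma$, which gives (b).

Let $d(t)=N(t+1/L)-N(t)$. By \eqref{N}, $d(t)\ll1+|S(t+1/L)-S(t)|$. Since $\sum_{p<T}|p^{i/L}-1|^2/p\ll1$, applying \eqref{MV} to the square of a Dirichlet polynomial gives $\int_J|P_0(t+1/L)-P_0(t)|^4\dd t\ll T$. Hence $\int d^4\ll T$ on admissible intervals, by (a). Now $n_J\ll L(1+L|\cdot|)^{-2}*(d\,1_{J+[-1,0]})$, so Young's inequality gives (c) for $j=4$. The case $j=1$ is immediate, and H\"older's inequality gives the rest.
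\end{proof}

\begin{lemma}\label{primes}
Fix $0<\theta<1$ and $g\in C^1[\theta,1]$. Uniformly for $|\Delta|\le T^2$,
\[
\frac1{L^2}\sum_{T^\theta<n\le T}\frac{\Lambda^2(n)}{n^{1+i\Delta}}\,g\Big(\frac{\log n}L\Big)=\int_\theta^1\alpha g(\alpha)T^{-i\alpha\Delta}\dd\alpha+o(1).
\]
\end{lemma}
\begin{proof}
By the Vinogradov--Korobov theorem \cite[Chapter VI]{Ti}, $\zeta'/\zeta(s)+1/(s-1)$ is holomorphic and $O(L^2)$ for $\sigma\ge1-L^{-7/10}$, $|t|\le2T^2$. Perron's formula, truncated at height $T$, therefore gives
\[
\sum_{n\le z}\Lambda(n)n^{-i\Delta}=\frac{z^{1-i\Delta}}{1-i\Delta}+O\big(z\exp(-L^{1/4})\big)\qquad(T^\theta\le z\le T).
\]
Replace $\Lambda^2(n)$ by $\Lambda(n)\log n$, which affects only proper prime powers, and sum by parts.
\end{proof}

\subsection{Representation formula}
Let $\gamma_\rho=(\rho-\frac12)/i$. For $\varphi\in C_c^\infty(\R)$ and $h=\widehat\varphi$, the explicit formula \cite[Theorem 5.12]{IK} reads
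\begin{equation}\label{EF}
\sum_\rho h(\gamma_\rho)=h(\tfrac i2)+h(-\tfrac i2)+\frac1\pi\int_\R h\,\vartheta'-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\varphi(\log n)+\varphi(-\log n)\big).
\end{equation}
For an even $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$, define
\begin{gather*}
k(z)=\frac1{2\pi}\int_\R\psi(u)e^{iuz}\dd u,\qquad K_b(t)=\pi\int_{-b}^b(b-|v|)k(t+iv)\dd v,\\
P_\psi(t)=-\sum_{n\ge2}\frac{\Lambda(n)\psi(\log n)}{\sqrt n\log n}\sin(t\log n),\qquad
E(t)=\sum_{\beta>1/2}K_{\beta-\frac12}(t-\gamma)-K_{\frac12}(t).
\end{gather*}
The next identity is a form of the convolution formula of Selberg and Tsang \cite{Se,Ts}.

\begin{lemma}\label{rep}
We have $\pi S*k=P_\psi+E'$.
\end{lemma}
\begin{proof}
By \eqref{N}, $\mathrm dS$ consists of unit masses at the ordinates, the density $-\vartheta'/\pi$, and a mass $-2$ at the origin. Also $K_b''(t)=-\pi[k(t+ib)+k(t-ib)-2k(t)]$. Applying \eqref{EF} to $h(z)=k(z-t)$ and pairing $\rho$ with $1-\bar\rho$ gives $(\pi S*k)'=P_\psi'+E''$. The functions $\pi S*k$, $P_\psi$ and $E'$ are odd, so the constant of integration vanishes.
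\end{proof}

\begin{lemma}\label{primitive}
\textup{(a)} There is a $\psi$, equal to $1$ on $[-L/200,L/200]$ and supported in $[-L/100,L/100]$, such that $\pi S-P_\psi$ has a primitive $R$ with $\sup_J|R|\ll T^{1/80}$ and $\int_JR^2\ll T/L^2$ for admissible $J$.

\textup{(b)} Assume RH and let $1\le U\le2L$. There is a $\psi$, equal to $1$ on $[-U,U]$ and supported in $[-U-1,U+1]$, such that
\[
\int_a^b\big(\pi S(t)-P_\psi(t)\big)e^{iut}\dd t\ll L^2\qquad(|u|\le U,\ \ T^{1/4}\le a\le b\le T^2).
\]
\end{lemma}
\begin{proof}
When $\psi(u)=1$, put $\kappa_u(s)=1_{s>0}-\int_{-\infty}^sk(y)e^{iuy}\dd y$. This function decays rapidly, and
\begin{equation}\label{kappa}
\frac{\mathrm d}{\mathrm dt}\big[(\pi Se^{iu\cdot})*\kappa_u\big](t)=(\pi S-\pi S*k)(t)\,e^{iut}.
\end{equation}

(a) Take $\psi$ to be a fixed function of $u/L$, and set $R=\pi S*\kappa_0+E$. By \eqref{kappa} and Lemma \ref{rep}, $R'=\pi S-P_\psi$. From $k(s+iv)\ll LT^{|v|/100}(1+L|s|)^{-B}$ we obtain
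\[
\kappa_0(s)\ll(1+L|s|)^{-B},\qquad K_b(s)\ll\frac{b^2LT^{b/100}}{(1+L|s|)^{B}}\ll\frac{T^{b/40}}{L(1+L|s|)^{B}}.
\]
These bounds give the pointwise estimate. They also show that, in the mean square, we may ignore $K_{1/2}$ and all contributions from outside $J'=J+[-T,T]$.

Since $\|\kappa_0\|_1\ll1/L$, Lemma \ref{selberg}(a) gives $\int_J|(\pi S-P_0)*\kappa_0|^2\ll T/L^2$. Since $\widehat{\kappa_0}(u)=i(1-\psi(u))/u$, the sum $P_0*\kappa_0$ involves only the primes $T^{1/200}<p<T^{1/10}$, with coefficients $O(p^{-1/2}/L)$. By \eqref{MV} it satisfies the same bound. Finally, by H\"older's inequality, the square of the sum over zeros in $E(t)$ is
\[
\ll L^{-2}\,n_{J'}(t)^{3/2}\Big(\sum_{\gamma\in J'}\frac{T^{|\beta-\frac12|/10}}{(1+L|t-\gamma|)^2}\Big)^{1/2}.
\]
Its integral is $O(T/L^2)$ by the Cauchy--Schwarz inequality and Lemma \ref{selberg}(b), (c).

(b) Choose $\psi$ with each derivative bounded independently of $U$. Then $\kappa_u(s)\ll L(1+|s|)^{-2}$, so by \eqref{kappa} the function $\pi S-\pi S*k$ contributes $O(L^2)$. Under RH, $E'(t)=-K_{1/2}'(t)\ll L^2T(1+|t|)^{-B}$, which is negligible for $t\ge T^{1/4}$.
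\end{proof}

\section{Contributions from the zeros}
\subsection{Exponential sums over the ordinates}
For $0<\Delta\le T^{3/2}$ and a bounded interval $I$, put
\begin{gather*}
Z_I(u)=\sum_{\gamma\in I}e^{iu\gamma},\qquad Z(u)=e^{-iu\Delta}Z_{(\Delta,\Delta+T]}(u)-Z_{(0,T]}(u),\\
f(t)=\pi\big(S(t+\Delta)-S(t)\big)1_{[0,T]}(t),\qquad
\mathrm d\mu(\alpha)=\frac{2\pi}{TL}\,|Z_{(0,T]}(\alpha L)|^2\dd\alpha .
\end{gather*}
The variation of $\vartheta'$ on $[0,T^2]$ is $O(L)$. Hence \eqref{N} and integration by parts give
\begin{equation}\label{fZ}
-iu\widehat f(u)=\pi Z(u)+O(L)\qquad(u\ge1).
\end{equation}
Let $\omega_\lambda(\alpha)=\lambda e^{-2\lambda|\alpha|}$. Since $w(y)=\int e^{-2|v|}e^{ivy}\dd v$, we have
\begin{gather}
G_\Delta(\alpha)=\frac\pi{TL}\int_\R|Z(u)|^2e^{-2|u-\alpha L|}\dd u,\label{GZ}\\
F_\Delta=(T^{-i\alpha\Delta}\mu)*\omega_L,\qquad F^{(D)}=\mu*\omega_{DL}.\label{Fmu}
\end{gather}
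In particular, $G_\Delta\ge0$ and $|F_\Delta|\le F$.

\begin{lemma}\label{gallagher}
For admissible $I$ and real $v$, we have $\int_v^{v+L}|Z_I(u)|^2\dd u\ll L^2\sqrt{T(|I|+1)}$. In particular, $\mu$ and $G_\Delta(\alpha)\dd\alpha$ have mass $O(1)$ on every interval of length $1$.
\end{lemma}
\begin{proof}
As in Gallagher's lemma \cite{Ga}, let $g(t)$ be the sum of $e^{iv\gamma}$ over $\gamma\in I\cap(t,t+1/L]$. Then $|\widehat g(u)|\gg|Z_I(u+v)|/L$ for $0\le u\le L$. Also $g\ll n_I$, and $g$ is supported in an interval of length $|I|+1$. Apply Plancherel's theorem, the Cauchy--Schwarz inequality and Lemma \ref{selberg}(c).
\end{proof}

The case $\Delta=0$ of the next lemma is due to Gallagher and Mueller \cite{GM}.

\begin{lemma}\label{second}
Fix $\ell,C>0$, and put $\xi=2\pi\ell/L$ and $\tau_\ell(y)=\max\{\ell-|y|,0\}$. Uniformly for $-C/L\le\Delta\le CT$,
\[
\nu_\Delta(\tau_\ell)=\ell^2+\frac{V(|\Delta+\xi|)+V(|\Delta-\xi|)-2V(|\Delta|)}{2\pi^2}+o(1).
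\]
\end{lemma}
\begin{proof}
Interchanging summation and integration gives
\[
\nu_\Delta(\tau_\ell)=\frac1T\int_0^T[N(t+\xi)-N(t)][N(t+\Delta+\xi)-N(t+\Delta)]\dd t+O(L/T).
\]
On each of $[0,T]$ and $[\Delta,\Delta+T]$, the function $N(t+\xi)-N(t)$ differs from $\ell+S(t+\xi)-S(t)$ by $o(1)$ in mean square. There $S(t+\xi)-S(t)$ has mean $o(1)$ by telescoping, and bounded mean square by Lemma \ref{selberg}(c). Now apply the identity
\[
2(b-a)(d-c)=(d-a)^2+(c-b)^2-(c-a)^2-(d-b)^2
\]
to the values $a,b,c,d$ of $S$ at $t$, $t+\xi$, $t+\Delta$, $t+\Delta+\xi$. Translating a range of integration by $O(1/L)$ costs only $O(L/T)$.
\end{proof}

\subsection{A one-sided form of Montgomery's theorem}
Let $N^*(T)$ count the zeros with $0<\gamma\le T$ and $\beta\ne\frac12$.

\begin{proposition}\label{onesided}
Let $T\to\infty$ along a sequence on which $N^*(T)=o(TL)$, and fix a real $\phi\in C_c^\infty(0,2)$. Then
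\begin{equation}\label{upper}
\int_0^1\phi^2\dd\mu\le\int_0^1\alpha\,\phi^2(\alpha)\dd\alpha+o(1).
\end{equation}
If $\phi$ is supported in $(0,1)$ and equality holds in \eqref{upper}, then for every $0\le\Delta=o(T)$,
\begin{equation}\label{twisted}
\int_0^1\phi^2(\alpha)T^{-i\alpha\Delta}\dd\mu(\alpha)=\int_0^1\alpha\,\phi^2(\alpha)T^{-i\alpha\Delta}\dd\alpha+o(1).
\end{equation}
\end{proposition}
\begin{proof}
All norms are taken over $\R$. Let $h(z)=\int\phi(\alpha)T^{i\alpha z}\dd\alpha$, so that $h(s+iv)\ll T^{2|v|}(1+L|s|)^{-B}$. Define
\[
X(t)=\sum_{0<\gamma\le T}h(\gamma-t)=\int\phi(\alpha)Z_{(0,T]}(\alpha L)T^{-i\alpha t}\dd\alpha,\qquad
\mathcal A(t)=-\frac1L\sum_n\frac{\Lambda(n)}{n^{1/2+it}}\,\phi\Big(\frac{\log n}L\Big).
\]
Then $\|X\|_2^2=T\int\phi^2\dd\mu$, and $\|X\|_4^4\ll T$ by Lemma \ref{selberg}(c). Let $\chi=1_{[0,T]}*k_0$, where $k_0$ is a fixed Schwartz function of integral $1$ with $\widehat{k_0}$ supported in $[-1,1]$. Put $Y=\chi\mathcal A-X$.

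\smallskip\noindent\emph{Step 1: a small moment of $Y$.}
For $\sqrt T\le t\le T-\sqrt T$, apply \eqref{EF} to $h(\cdot-t)$. The polar terms, the zeros with $\gamma\notin(0,T]$, and $(\chi-1)\mathcal A$ are negligible. Since $\int h=0$, the integral involving $\vartheta'$ is $O(1/t)$. The zeros on the critical line cancel exactly in $Y$, and so
\[
Y(t)\ll T^{-1/2}+\sum_{\substack{0<\gamma\le T\\ \beta\ne1/2}}\frac{T^{2|\beta-\frac12|}}{(1+L|t-\gamma|)^{80}}.
\]
For all other $t$, we have trivially $Y(t)\ll T(1+\operatorname{dist}(t,[0,T]))^{-80}$. By the subadditivity of $y^{1/40}$, the Cauchy--Schwarz inequality and Lemma \ref{selberg}(b),
\[
\int_\R|Y|^{1/40}\ll T^{79/80}+\frac1L\sum_{\substack{0<\gamma\le T\\ \beta\ne1/2}}T^{|\beta-\frac12|/20}\ll T^{79/80}+\frac{\sqrt{N^*(T)\,TL}}L=o(T).
\]
Thus $g=\log(1+|Y|)$, which satisfies $g^2\ll|Y|^{1/40}$, has $\|g\|_2^2=o(T)$.

\smallskip\noindent\emph{Step 2: the analytic cut-off.}
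Let $\mathcal H$ be the Hardy space $H^2$ of the lower half-plane. It consists of the functions $\int_0^\infty c(u)e^{-iut}\dd u$ with $c\in L^2$. Take $H\in\mathcal H$ with $\re H=g$ on $\R$. Then $\|H\|_2=\sqrt2\|g\|_2$, and $\re H\ge0$ in the half-plane, being the Poisson integral of $g$. Hence $\Phi=e^{-H}$ is bounded and holomorphic there, and on $\R$ we have
\[
|\Phi|=(1+|Y|)^{-1},\qquad|1-\Phi|\le\min\{2,|H|\}.
\]
It follows that $|\Phi Y|\le g$ and $\|1-\Phi\|_4^4\le8\|g\|_2^2$. Since $X=\Phi\chi\mathcal A-\Phi Y+(1-\Phi)X$, we obtain
\begin{equation}\label{cut}
\|(1-\Phi)X\|_2=o(\sqrt T),\qquad\|X-\Phi\chi\mathcal A\|_2=o(\sqrt T).
\end{equation}

\smallskip\noindent\emph{Step 3: the upper bound.}
Let $\Pi$ be the orthogonal projection of $L^2(\R)$ with kernel $e^{-iLt}\mathcal H$, so that $\|\Pi X\|_2^2=T\int_0^1\phi^2\dd\mu$. Let $\mathcal A_1$ be the part of $\mathcal A$ with $n\le eT$. Then $\chi(\mathcal A-\mathcal A_1)$ lies in the kernel of $\Pi$, and multiplication by $\Phi$ preserves this kernel. By \eqref{cut},
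\[
\|\Pi X\|_2=\|\Pi(\Phi\chi\mathcal A_1)\|_2+o(\sqrt T)\le\|\chi\mathcal A_1\|_2+o(\sqrt T).
\]
Since $\|\chi-1_{[0,T]}\|_2\ll1$ and $\mathcal A_1\ll\sqrt T/L$, we may replace $\chi$ by $1_{[0,T]}$ in the last norm. Then \eqref{MV} and Lemma \ref{primes} give $\|\chi\mathcal A_1\|_2^2=T\int_0^1\alpha\phi^2\dd\alpha+o(T)$. This proves \eqref{upper}.

\smallskip\noindent\emph{Step 4: the case of equality.}
Now $\mathcal A=\mathcal A_1$ and $\|\chi\mathcal A\|_2^2=\|X\|_2^2+o(T)\ll T$. By \eqref{cut},
\[
\langle\chi\mathcal A,X\rangle=\langle\Phi\chi\mathcal A,X\rangle+O\big(\|\chi\mathcal A\|_2\|(1-\Phi)X\|_2\big)=\|X\|_2^2+o(T).
\]
Therefore $\|X-1_{[0,T]}\mathcal A\|_2^2=o(T)$. By Plancherel's theorem,
\[
T\int\phi^2T^{-i\alpha\Delta}\dd\mu=\int_\R X(t+\Delta)\overline{X(t)}\dd t=\int_0^{T-\Delta}\mathcal A(t+\Delta)\overline{\mathcal A(t)}\dd t+o(T).
\]
The polarized form of \eqref{MV} and Lemma \ref{primes} now give \eqref{twisted}.
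\end{proof}

\section{Contributions from the primes}
\subsection{The low frequencies}
Let $Q(U)=(\pi T)^{-1}\int_0^U|\widehat f(u)|^2\dd u$, so that $V(\Delta)=Q(\infty)$.

\begin{proposition}\label{low}
For $0<\Delta\le T^{3/2}$ and $1\le U\le2L$, we have $Q(U)=\PP(e^U,\Delta)+O(\mathcal E(U))$, where $\mathcal E(U)=1/U+U/L$. Under RH we may take $\mathcal E(U)=(1+e^U/T)/U$.
\end{proposition}
\begin{proof}
By \eqref{fZ} and Lemma \ref{gallagher}, $Q(\infty)-Q(L/200)\ll1$. Also $\PP(T^2,\Delta)-\PP(T^{1/200},\Delta)\ll1$. In the unconditional case we may therefore assume $U\le L/200$, and we take $\psi$ from Lemma \ref{primitive}(a). Under RH we take $\psi$ from Lemma \ref{primitive}(b). In both cases let $I=[T^{1/4},T]$ and
\[
q(t)=1_I(t)\im\sum_{2\le n\le e^{U+1}}a_nn^{-it},\qquad a_n=\frac{\Lambda(n)\psi(\log n)}{\sqrt n\log n}\,(n^{-i\Delta}-1).
\]
We have $\frac12\sum_{n\le e^U}|a_n|^2=\PP(e^U,\Delta)$. With all sums restricted to $n\le e^{U+1}$, Chebyshev's bound gives
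\[
\sum|a_n|\ll\frac{e^{U/2}}U,\qquad\sum n|a_n|^2\ll\frac{e^U}U,\qquad\sum_{n>e^{U-1}}|a_n|^2\ll\frac1U.
\]
Using $2(\im z)^2=|z|^2-\re z^2$, \eqref{MV} and $\int_I(mn)^{-it}\dd t\ll1$, we find that
\[
\int q^2=T\,\PP(e^U,\Delta)+O\big((T+e^U)/U\big).
\]
For $u\ge U$, the terms with $n\le e^{U-1}$ contribute $O(e^{U/2}U^{-1}(u-U+1)^{-1})$ to $\widehat q(u)$. By \eqref{MV}, the remaining part of $q$ has squared $L^2$ norm $O((T+e^U)/U)$. Thus $\int_U^\infty|\widehat q|^2\ll(T+e^U)/U$, and Plancherel's theorem gives
\begin{equation}\label{qhat}
\frac1{\pi T}\int_0^U|\widehat q(u)|^2\dd u=\PP(e^U,\Delta)+O\Big(\frac{1+e^U/T}U\Big).
\end{equation}

Under RH, Lemma \ref{primitive}(b) and the trivial bound on $[0,T^{1/4}]$ give $\widehat f=\widehat q+O(T^{1/3})$ on $[0,U]$. This changes \eqref{qhat} by $O(T^{-1/6}L(1+e^U/T))$, which is acceptable.

In the unconditional case, put $r(t)=(R(t+\Delta)-R(t))1_I(t)$, so that $\|r\|_2^2\ll T/L^2$. On $[0,U]$, the terms of $P_\psi$ with $n>e^{U+1}$ contribute $O(T^{1/200})$ to $\widehat f$. Integrating the contribution of $R'$ by parts gives
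\[
\widehat f(u)=\widehat q(u)-iu\,\widehat r(u)+O(T^{1/3})\qquad(0\le u\le U).
\]
Another integration by parts and \eqref{MV} give
\[
\int_0^Uu^2|\widehat q|^2\dd u\ll\int_I|q'|^2+U\Big(\sum|a_n|\Big)^2\ll TU^2 .
\]
Hence $\int_0^Uu|\widehat q||\widehat r|\dd u\ll TU/L$, while $\int_0^Uu^2|\widehat r|^2\dd u\ll TU^2/L^2$. The term $O(T^{1/3})$ is negligible as before, and the result follows from \eqref{qhat}.
\end{proof}

\section{Proofs of the variance formulae}
\subsection{Proof of Theorem \ref{main}}
Let $U=\theta L\ge\sqrt L$. By \eqref{GZ},
\begin{equation}\label{W}
\int_\theta^\infty\frac{G_\Delta(\alpha)}{\alpha^2}\dd\alpha=\frac\pi T\int_\R|Z(u)|^2W(u)\dd u,\qquad W(u)=\int_U^\infty\frac{e^{-2|u-v|}}{v^2}\dd v .
\end{equation}
By Lemma \ref{gallagher}, the range $u\le1$ contributes $O(L^2e^{-2U})$. We claim that
\begin{equation}\label{Wsize}
u^2W(u)=1_{u>U}+O\big(e^{-2|u-U|}+U^{-2}\big)\qquad(u\ge1).
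\end{equation}
This is clear for $u\le U$. For $u>U$, write $v=u+s$. The range $s<-u/2$ contributes $O(u^2e^{-u})$. Elsewhere $u^2/v^2=1-2s/u+O(s^2/u^2)$. Completing the integral to all $s\in\R$ costs $O(e^{-2(u-U)}+e^{-u})$, and the odd term then vanishes. This proves the claim.

By \eqref{fZ}, we may replace $\pi|Z(u)|$ by $u|\widehat f(u)|$ for $u\ge1$ in \eqref{W}, at a cost $O((L^2+L\|f\|_2)/T)=O(L^2/\sqrt T)$. Then \eqref{Wsize} gives
\[
\int_\theta^\infty\frac{G_\Delta(\alpha)}{\alpha^2}\dd\alpha=V(\Delta)-Q(U)+O\Big(\frac1L+\frac{V(\Delta)}{U^2}+\sum_{j\ge1}e^{-2|j-U|}\big(Q(j+1)-Q(j)\big)\Big).
\]
By Lemma \ref{selberg}(a) and \eqref{MV}, $V(\Delta)\ll\log L\ll U$. Proposition \ref{low} gives $Q(j+1)-Q(j)\ll\mathcal E(j)$ for $j\le2L-1$, and these terms contribute $O(\mathcal E(U))$. Larger $j$ contribute $O(V(\Delta)e^{-2L})$. One more application of Proposition \ref{low} proves both formulae for $V(\Delta)$.

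Now assume RH and let $g(s)=\log\zeta(s+i\Delta)-\log\zeta(s)$. For $\frac12\le\sigma\le2$ and $s$ away from $1$,
\[
\log\zeta(s)=\sum_{|t-\gamma|\le1}\log(s-\rho)+O(\log(|t|+2));
\]
see \cite[Theorem 9.6(B)]{Ti}. Also $g(s)\ll2^{-\sigma}$ for $\sigma\ge2$. Hence $\int_0^1|g(\frac12+it)|^2\dd t\ll L^2$, and $\int_{1/2}^\infty|g(\sigma+it)|^2\dd\sigma\ll L^2$ for $t=1$ and $t=T$. Apply Cauchy's theorem to $g^2$ in the half-strip $\sigma>\frac12$, $1<t<T$; the singularities on its boundary are only logarithmic. We obtain $\int_0^Tg(\frac12+it)^2\dd t\ll L^2$. The real part of this integral is $T(V^*(\Delta)-V(\Delta))$. \qed

\subsection{Proof of Theorem \ref{range}}
Formula \eqref{GZ} holds for $F-\re F_\Delta$ with $(e^{-iu\Delta}-1)Z_{(0,T]}$ in place of $Z$. These two sums differ by $e^{-iu\Delta}(Z_{(T,T+\Delta]}-Z_{(0,\Delta]})$. When $\theta=1$ we have $W(u)\ll(L+|u|)^{-2}$, so Lemma \ref{gallagher} gives $T^{-1}\int|Z_I|^2W\ll\sqrt{(|I|+1)/T}$. By \eqref{W} and the Cauchy--Schwarz inequality,
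\begin{equation}\label{GF}
\int_\theta^\infty\frac{G_\Delta}{\alpha^2}\dd\alpha=\int_\theta^\infty\frac{F-\re F_\Delta}{\alpha^2}\dd\alpha+O_\theta\Big(\Big(\frac{\Delta+1}T\Big)^{1/4}\Big)\qquad(0<\Delta\le T).
\end{equation}
The same proof applies to each fixed $\theta\in(0,1]$. Taking $\theta=1$ in Theorem \ref{main} proves part (a).

For part (b), let $m$ be the measure consisting of a unit mass at $0$ and the density $\min\{|\alpha|,1\}$.

\begin{lemma}\label{limit}
Assume $M(D)$. Then $N^*(T)=o(TL)$, the measures $\mu$ converge vaguely to $m$, and $F^{(D)}\to1$ in $L^1[1,A]$ for every $A>1$.
\end{lemma}
\begin{proof}
By Lemma \ref{gallagher}, it suffices to work along a sequence on which $\mu$ has a vague limit $\mu_\infty$. This limit is even. By \eqref{Fmu} it is also the limit of $F^{(D)}(\alpha)\dd\alpha$, so $M(D)$ gives $\mu_\infty\le m$ on $|\alpha|>1$.

The Fej\'er kernel is non-negative, and each zero $\rho$ off the line has the same ordinate as $1-\bar\rho$. Keeping only the pairs with $\gamma=\gamma'$, we find that
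\begin{equation}\label{fejer}
\int_{-A}^A\Big(1-\frac{|\alpha|}A\Big)\dd\mu\ge A\,\frac{2\pi}{TL}\big(N(T)+N^*(T)\big).
\end{equation}
The limit of the left side is at most $A+O(1)$. Since $A$ is arbitrary, $N^*(T)=o(TL)$.

Proposition \ref{onesided} now gives $\mu_\infty\le m$ on $(0,1)$. It also gives $\mu([1-\varepsilon,1])\le2\varepsilon+o(1)$ for each small fixed $\varepsilon>0$. By \eqref{Fmu} and $M(D)$,
\[
\mu([1,1+\varepsilon])\le3\int_1^{1+2\varepsilon}F^{(D)}(\alpha)\dd\alpha\le6\varepsilon+o(1).
\]
Thus $\mu_\infty$ has no mass at $\pm1$.

To treat the origin, note that Theorem \ref{main} with $\theta=1$ and Lemma \ref{gallagher} give $V(2\pi\ell/L)=\PP(T,2\pi\ell/L)+O(1)\ll\ell$ for $\ell\ge1$. By Lemma \ref{second},
\[
\int_\R\Big(\frac{\sin\pi\ell\alpha}{\pi\alpha}\Big)^2\dd\mu=\nu_0(\tau_\ell)+o(1)=\ell^2+O(\ell)+o(1).
\]
Letting $T\to\infty$ and then $\ell\to\infty$ gives $\mu_\infty(\{0\})\le1$.

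We have shown that $m-\mu_\infty$ is a non-negative measure. A direct calculation and \eqref{fejer} give, for $A\ge1$,
\[
\int_{-A}^A\Big(1-\frac{|\alpha|}A\Big)\dd m=A+\frac1{3A},\qquad\int_{-A}^A\Big(1-\frac{|\alpha|}A\Big)\dd\mu_\infty\ge A.
\]
Letting $A\to\infty$ shows that $\mu_\infty=m$. In particular $\int_1^A(F^{(D)}-1)\to0$, and together with $M(D)$ this gives convergence in $L^1$.
\end{proof}

Assume $M(D)$ and fix $0<a<b\le\infty$. The measure $m$ has no atoms in $(0,\infty)$, so \eqref{Fmu} and Lemmas \ref{gallagher} and \ref{limit} have the following consequence. For each $\varepsilon>0$ there is a real $\phi\in C_c^\infty(a,b)$, with $\int_a^b|\phi^2-\alpha^{-2}|\dd\alpha<\varepsilon$, such that
\begin{equation}\label{approx}
\Big|\int_a^b\frac{F_\Delta(\alpha)}{\alpha^2}\dd\alpha-\int\phi^2(\alpha)T^{-i\alpha\Delta}\dd\mu\Big|\le\varepsilon+o(1)
\end{equation}
uniformly in $\Delta$. Take $(a,b)=(\theta,1)$ with $\theta$ fixed. By Lemma \ref{limit}, equality holds in \eqref{upper}, so \eqref{twisted} applies at the shifts $0$ and $\Delta$. With Lemma \ref{primes}, this gives
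\[
\int_\theta^1\frac{F-\re F_\Delta}{\alpha^2}\dd\alpha=\int_\theta^1\frac{1-\cos(\alpha\Delta L)}\alpha\dd\alpha+o(1)=\PP(T,\Delta)-\PP(T^\theta,\Delta)+o(1).
\]
Theorem \ref{main} and \eqref{GF} now give \eqref{LMQ} with error $O(\theta)+o(1)$. Letting $\theta\to0$ proves part (b). \qed

\section{The range of Berry's formula}
\subsection{Proof of Theorem \ref{berry} and Corollary \ref{cor}}
By Theorem \ref{range}(b), it suffices to prove that
\begin{equation}\label{goal}
\int_1^\infty\frac{F_\Delta(\alpha)}{\alpha^2}\dd\alpha=\int_1^\infty\frac{T^{-i\alpha\Delta}}{\alpha^2}\dd\alpha+o(1)
\end{equation}
in the stated ranges, including $\Delta=0$. Let $g(\alpha)=\phi^2(\alpha)T^{-i\alpha\Delta}$ with $\phi\in C_c^\infty(1,\infty)$ fixed. By \eqref{approx}, it is enough to show that $\int g\dd\mu=\int g\dd\alpha+o(1)$.

Put $g_1=g-g''/(2DL)^2$. Then $g_1*\omega_{DL}=g$, $\int g_1=\int g$ and $g_1\ll1+\Delta^2/D^2$. By \eqref{Fmu}, for any $c$ independent of $\alpha$,
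\[
\int g\dd\mu-c\int g\dd\alpha=\int g_1\,(F^{(D)}-c)\dd\alpha\ll\Big(1+\frac{\Delta^2}{D^2}\Big)\int_{\operatorname{supp}\phi}|F^{(D)}-c|\dd\alpha .
\]
With $c=1$, Lemma \ref{limit} gives Theorem \ref{berry}, and the case $D=1$ is part (a) of the corollary. For part (b), take $D=1$ and $c=c(T)$, which tends to $1$.

For part (c), note that Chan's conjecture includes $M(1)$. Since $|F_\Delta|\le F$, Lemma \ref{gallagher} controls large $\alpha$, and the conjecture gives \eqref{goal} with a factor $w(\Delta)$ on the right. Removing this factor costs $O(\min\{1,\Delta^2\}/(\Delta L))=O(1/L)$. \qed

\subsection{Proof of Theorem \ref{equiv}}
If $r(y)=\int\widetilde r(\alpha)e^{2\pi i\alpha y}\dd\alpha$ with $\widetilde r\in L^1$, then the main term in \eqref{PC} equals $\int\widetilde r(\alpha)e^{-2\pi i\alpha\delta}\dd m(\alpha)$.

\smallskip\noindent\emph{(i) implies (ii).}
Let $-C/L\le\Delta\ll D$. By (i), we may replace $V$ by the even function $\BB$ in Lemma \ref{second}. The second difference of $1-\cos(\Delta u)$ with step $\xi$ is $2\cos(\Delta u)(1-\cos\xi u)$. In the resulting sum over prime powers, the terms $n\le T^\theta$ contribute $O_\ell(\theta^2)$, and Lemma \ref{primes} evaluates the others. Letting $\theta\to0$, we obtain
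\[
\nu_\Delta(\tau_\ell)=\ell^2+\int_0^\infty\min\{\alpha,1\}\,\frac{1-\cos2\pi\ell\alpha}{\pi^2\alpha^2}\cos(2\pi\delta\alpha)\dd\alpha+o(1).
\]
This is \eqref{PC} for $r=\tau_\ell$. Changing $\Delta$ by $O(1/L)$ gives \eqref{PC} for each translate of $\tau_\ell$. In particular, $\nu_\Delta$ is bounded on each compact set. Every $r\in C_c(\R)$ is a uniform limit of linear combinations of such triangles, supported in a fixed compact set. This proves (ii).

\smallskip\noindent\emph{(ii) implies (i).}
Let $r\in C_c^\infty(\R)$. In $\int\widetilde rF_{a,b}$, only pairs with $\gamma-\gamma'-a+b\ll1/L$ occur, and for these $w=1+O(L^{-2})$. The ends of the ranges affect only $O(L^2)$ pairs. Hence
\[
\int\widetilde r\,F_{\Delta,0}\dd\alpha=\nu_\Delta(r)+o(1),\qquad\int\widetilde r\,F_{0,0}\dd\alpha=\nu_0(r)+o(1).
\]
We also have $\int\widetilde rF_{\Delta,\Delta}\dd\alpha\to\int\widetilde r\dd m$. Indeed, if $\Delta\le T/L^2$, then moving the window by $\Delta$ affects only $O(T)$ pairs. Otherwise $\log\Delta\sim\log(T+\Delta)\sim L$, and we subtract the formulae \eqref{PC} with shift $0$ at the heights $T+\Delta$ and $\Delta$, using the uniform continuity of $r$.

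Since $\overline{F_{\Delta,0}(\alpha)}=F_{\Delta,0}(-\alpha)$, we conclude that
\[
\int_\R g(\alpha)G_\Delta(\alpha)\dd\alpha=\int_\R g(\alpha)\min\{|\alpha|,1\}(1-\cos2\pi\delta\alpha)\dd\alpha+o(1)
\]
for $g=\widetilde r$. These functions are dense in the Schwartz space, so by Lemma \ref{gallagher} the relation holds for every Schwartz function $g$. Both measures are non-negative and the second has bounded density. Approximating from above and below, and using Lemma \ref{gallagher} for the tail, we may take $g=\alpha^{-2}1_{[\theta,\infty)}$ with $\theta$ fixed. Theorem \ref{main} and Lemma \ref{primes} then give $V(\Delta)=\BB(\Delta)+O(\theta)+o(1)$. Let $\theta\to0$. \qed

\subsection{Proof of Theorem \ref{false}}
Suppose that such an $\varepsilon$ exists, and put $v(X)=\pi^2X^{-1}\int_0^XS(t)^2\dd t$. Fix $1<\lambda\le1+\varepsilon$ and average \eqref{Berry} over $1\le\Delta\le T^\lambda$. On the left, expand the square and use $S(t)\ll\log(t+2)$ and Littlewood's bound $\int_0^XS\ll\log(X+2)$ \cite[Theorem 9.9(A)]{Ti}. On the right, the cosines average to $o(1)$ and Mertens' theorem applies. We obtain
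\[
v(T)+v(T^\lambda)=\log\log T+c+o(1),
\]
with $c$ independent of $\lambda$. Let $\lambda_0=\sqrt{1+\varepsilon}$. Comparing the cases $\lambda=\lambda_0$ and $\lambda=\lambda_0^2$ shows that $v(X^{\lambda_0})-v(X)\to0$ as $X\to\infty$. The case $\lambda=\lambda_0$ then gives $2v(T)=\log\log T+c+o(1)$. But this implies $v(T^{\lambda_0})-v(T)\to\frac12\log\lambda_0>0$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{BGST} S. A. C. Baluyot, D. A. Goldston, A. I. Suriajaya and C. L. Turnage-Butterbaugh, \emph{An unconditional Montgomery theorem for pair correlation of zeros of the Riemann zeta function}, arXiv:2306.04799.
\bibitem{Be} M. V. Berry, \emph{Semiclassical formula for the number variance of the Riemann zeros}, Nonlinearity 1 (1988), 399--407.
\bibitem{Ch1} T. H. Chan, \emph{Pair correlation of the zeros of the Riemann zeta function in longer ranges}, Acta Arith. 115 (2004), 181--204.
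\bibitem{Ch2} T. H. Chan, \emph{Distribution of the zeros of the Riemann zeta function in longer intervals}, arXiv:math/0305341.
\bibitem{Fu1} A. Fujii, \emph{On the distribution of the zeros of the Riemann zeta function in short intervals}, Bull. Amer. Math. Soc. 81 (1975), 139--142.
\bibitem{Fu2} A. Fujii, \emph{On the distribution of the zeros of the Riemann zeta function in short intervals}, Proc. Japan Acad. Ser. A 66 (1990), 75--79.
\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.
\bibitem{GM} P. X. Gallagher and J. H. Mueller, \emph{Primes and zeros in short intervals}, J. Reine Angew. Math. 303/304 (1978), 205--220.
\bibitem{Go} D. A. Goldston, \emph{On the function $S(T)$ in the theory of the Riemann zeta-function}, J. Number Theory 27 (1987), 149--177.
\bibitem{GLSS} D. A. Goldston, J. Lee, J. Schettler and A. I. Suriajaya, \emph{Pair correlation conjecture for the zeros of the Riemann zeta-function I: simple and critical zeros}, arXiv:2503.15449.
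\bibitem{HG} D. R. Heath-Brown and D. A. Goldston, \emph{A note on the differences between consecutive primes}, Math. Ann. 266 (1984), 317--320.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Ki} S. V. Kislyakov, \emph{Interpolation of $H^p$-spaces: some recent developments}, Israel Math. Conf. Proc. 13 (1999), 102--140.
\bibitem{La} Y. Lamzouri, \emph{The distribution of small gaps between zeros of the Riemann zeta function}, arXiv:2611.14486.
\bibitem{LPZ} A. Languasco, A. Perelli and A. Zaccagnini, \emph{An extension of the pair-correlation conjecture and applications}, arXiv:1308.3934.
\bibitem{LMQ} M. M. Lugar, M. B. Milinovich and E. Quesada-Herrera, \emph{On the number variance of zeta zeros and a conjecture of Berry}, arXiv:2211.14918.
\bibitem{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24 (1973), 181--193.
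\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.
\bibitem{Se} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. 48 (1946), no. 5, 89--155.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford, 1986.
\bibitem{Ts} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function}, Acta Arith. 46 (1986), 369--395.
\end{thebibliography}
\end{document}
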